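\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A Short Proof of the Entropy Formula\\ for Endomorphisms of Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof that a surjective endomorphism of a connected Lie
  group has the same topological entropy as its restriction to the maximal
  central torus. The result is due to Caldas and Patr\~ao for nilpotent and
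  reductive groups, and to Patr\~ao in general. Our argument has no cases.
  The supports of the invariant probability measures fill out a subgroup,
  and we apply Bowen's formula to its closure. The same argument handles
  non-surjective endomorphisms and disconnected groups.
\end{abstract}

\section{Introduction}

  On a locally compact space, Bowen's entropy $h_d(\phi)$ of a map $\phi$
  depends on the distance $d$. By \cite{handel,patrao:vp,cp:vp}, its least
  value is the supremum of the Kolmogorov--Sinai entropies of $\phi$, and can
  also be defined through open covers. This number is the topological entropy
  $h(\phi)$. For an endomorphism of a Lie group and an invariant distance,
  Bowen \cite{bowen} expressed $h_d(\phi)$ in terms of the eigenvalues of the
  differential, but his value may exceed $h(\phi)$. For $z \mapsto z^2$ on
  $\C^*$ it is $2\log 2$, whereas all invariant probability measures live on
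  the unit circle and $h(\phi) = \log 2$.

  Let $\phi$ be a surjective endomorphism of a connected Lie group $G$, and
  let $T(G)$ be the \emph{toral component} of $G$, that is, the largest
  compact connected subgroup of its center. The main theorem of Caldas and
  Patr\~ao \cite{cp} states that
  \begin{equation}\label{eq:main}
    h(\phi) = h\bigl(\phi|_{T(G)}\bigr)
  \end{equation}
  when $G$ is nilpotent or reductive. They treat abelian, nilpotent,
  semi-simple and reductive groups separately. Their tools include the Jordan
  decomposition, Bowen's addition theorem for principal bundles, the
  finiteness of the outer automorphism group of a semi-simple Lie algebra,
  and Li--Yorke pairs, which they obtain from the Pinsker $\sigma$-algebra.
  Extensions were given in \cite{cp:vp,adr}. Patr\~ao \cite{patrao:lie} then
  proved \eqref{eq:main} for all connected groups, together with a version for
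  arbitrary endomorphisms of arbitrary Lie groups. His proof uses Li--Yorke
  pairs, an entropy inequality for non-compact bundles, and a detailed study
  of the solvable and nilpotent radicals.

  The proof given here uses none of these tools. Its inputs from ergodic
  theory are the variational principle, Bowen's formula and Poincar\'e
  recurrence, all three of which are also used in \cite{cp}. It rests on two
  observations. First, the closure $M$ of the union of the supports of the
  invariant probability measures is a \emph{subgroup}. So it is a Lie group,
  it carries all the entropy, and its recurrent points are dense. Second, if
  $X$ is small and $\exp X$ is recurrent, then $X$ is recurrent for the
  differential modulo the Lie algebra of $T(G)$. Together these show that
  Bowen's formula gives the same value on $M$ as on $T(G)$.

  Several ingredients have precedents. Restricting to a set that carries the
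  recurrence and then using Bowen's formula as an upper bound is the method of
  the abelian case in \cite{cp}, and the semi-simple case there transports
  recurrence by the adjoint representation. For flows of automorphisms, Ayala,
  Da Silva and Jouan \cite{adj} also study recurrence first in the adjoint
  group and then in the center. Combining Poincar\'e recurrence with a linear
  representation is familiar from Dani's proof of the Borel density theorem
  \cite{dani:borel}, and convolving invariant measures is a known device in
  linear dynamics \cite{grivaux}. For automorphisms, under additional
  hypotheses, Greenleaf and Moskowitz \cite{greenleaf} identify the union of
  the supports with the closed subgroup of points with bounded orbit; related
  results of Dani are surveyed in \cite[\S4.2]{dani:survey}. None of these
  theorems is used below. Our contribution is to notice that only the Lie
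  algebra of $M$ matters, and that a local computation controls it.

  Section \ref{sec:prelim} states the quoted results and proves the first
  observation. Section \ref{sec:connected} proves the second and deduces
  \eqref{eq:main} for every connected group. Section \ref{sec:general}
  recovers the general theorem of \cite{patrao:lie}.

\section{Preliminaries}\label{sec:prelim}

  Lie groups are real and second countable, endomorphisms are continuous,
  measures are Borel probability measures, and distances induce the given
  topology. We write $G_0$ for the identity component of $G$ and $\phi'$ for
  the differential of an endomorphism $\phi$ at the identity. A point $x$ is
  \emph{recurrent} for a map $\phi$ if $\phi^{n_k}(x) \to x$ for some sequence
  $n_k \to \infty$.

  Recall that Bowen's entropy is
  \[
    h_d(\phi) = \sup_{K \text{ compact}} \ \lim_{\varepsilon \to 0} \
    \limsup_{n \to \infty} \frac{1}{n} \log r_n(K,\varepsilon),
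  \]
  where $r_n(K,\varepsilon)$ is the least number of $\varepsilon$-balls of the
  distance $\max_{0 \le j < n} d(\phi^j x, \phi^j y)$ needed to cover $K$.
  The topological entropy enters only through the next statement. It is
  Theorem 3.2 of \cite{patrao:vp} for proper maps, and the main theorem of
  \cite{cp:vp} in general.

  \begin{proposition}[Variational principle]\label{prop:vp}
    For a continuous self-map $\phi$ of a locally compact separable metrizable
    space,
    \[
      h(\phi) = \sup_\mu h_\mu(\phi) = \min_d h_d(\phi),
    \]
    where $\mu$ ranges over the invariant measures and $d$ over the distances.
  \end{proposition}

  In particular, restriction to a closed invariant set does not increase $h$.
  For a linear endomorphism $A$ of a finite dimensional real vector space, put
  \[
    \Lambda(A) = \sum_{|\lambda| > 1} \log|\lambda|,
  \]
  summing over the complex eigenvalues of $A$ with multiplicity. The other
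  entropy result that we quote is Corollary 16 of \cite{bowen}.

  \begin{proposition}[Bowen's formula]\label{prop:bowen}
    For an endomorphism $\phi$ of a connected Lie group with a right invariant
    distance $d$, one has $h_d(\phi) = \Lambda(\phi')$.
  \end{proposition}

  \begin{corollary}\label{cor:bound}
    An endomorphism $\phi$ of a Lie group $G$, connected or not, satisfies
    $h(\phi) \le \Lambda(\phi')$. Equality holds if $G$ is compact.
  \end{corollary}

  \begin{proof}
    Take a right invariant distance $d$ on $G$. A compact subset of $G$ is a
    finite union of sets $Kg$ with $K \subset G_0$ compact, and
    $d(\phi^j(xg), \phi^j(yg)) = d(\phi^j x, \phi^j y)$. Hence
    \[
      h(\phi) \le h_d(\phi) = h_d(\phi|_{G_0}) = \Lambda(\phi').
    \]
    On a compact space $h_d$ does not depend on $d$, so $h(\phi) = h_d(\phi)$.
  \end{proof}

  We shall apply this bound to the following set.

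  \begin{definition}
    The \emph{measure center} of $\phi$ is the closure of the union of the
    supports of all $\phi$-invariant measures.
  \end{definition}

  \begin{lemma}\label{lem:center}
    Let $M$ be the measure center of an endomorphism $\phi$ of a Lie group
    $G$. Then $M$ is a closed subgroup, $\phi(M) \subset M$, and
    $h(\phi) = h(\phi|_M)$. The recurrent points of $\phi|_M$ are dense in $M$.
  \end{lemma}

  \begin{proof}
    Let $S$ be the union of the supports. It contains $1$, because the point
    mass at $1$ is invariant. Let $x \in \supp\mu$ and $y \in \supp\nu$, with
    $\mu$ and $\nu$ invariant. The map $q(a,b) = ab^{-1}$ satisfies
    $q \circ (\phi \times \phi) = \phi \circ q$, so $q_*(\mu \times \nu)$ is
    invariant. A continuous map sends the support of a measure into the
    support of the image measure. Therefore
    \[
      xy^{-1} \in \supp q_*(\mu \times \nu) \subset S
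      \qquad\text{and}\qquad
      \phi(x) \in \supp \phi_*\mu = \supp\mu \subset S.
    \]
    Thus $S$ is a subgroup mapped into itself by $\phi$, and so is its
    closure $M$.

    Every invariant measure gives full mass to $M$, so $h(\phi) = h(\phi|_M)$
    by the variational principle. By the Poincar\'e recurrence theorem, almost
    every point for an invariant measure $\mu$ is recurrent. So the recurrent
    points in $\supp\mu$ are dense in $\supp\mu$, which gives the last
    assertion.
  \end{proof}

  We also need one fact from linear algebra.

  \begin{lemma}\label{lem:linear}
    Let $A$ be a linear endomorphism of a finite dimensional real vector space
    $V$. If the recurrent vectors of $A$ span $V$, then every complex
    eigenvalue $\lambda$ of $A$ has modulus one.
  \end{lemma}

  \begin{proof}
    Since $\lambda$ is an eigenvalue of the transpose, there is a non-zero
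    $\R$-linear map $f : V \to \C$ with $f \circ A = \lambda f$. Some recurrent
    vector $v$ has $f(v) \ne 0$. Applying $f$ to $A^{n_k}v \to v$ gives
    $\lambda^{n_k} \to 1$, so $|\lambda| = 1$.
  \end{proof}

\section{The Connected Case}\label{sec:connected}

  Throughout this section, $\phi$ is a surjective endomorphism of a connected
  Lie group $G$. Then $A = \phi'$ is surjective, hence an automorphism of the
  Lie algebra $\lie g$. Write $T = T(G)$ and let $\lie t$ be its Lie algebra.
  Being surjective, $\phi$ maps the center $Z(G)$ into itself, so
  $\phi(T) \subset T$. As $A$ is injective, $A\lie t = \lie t$ and
  $\phi(T) = T$.

  The closed subgroup $Z(G)_0$ has Lie algebra $\lie z = \ker \ad$. It is
  connected and abelian, so it is the direct product of $T$ and a vector
  group. Projecting onto the vector group gives a continuous homomorphism
  \begin{equation}\label{eq:p}
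    p : Z(G)_0 \to \lie z/\lie t,
    \qquad
    p(\exp C) = C + \lie t \quad (C \in \lie z).
  \end{equation}

\subsection{Properness}

  In \cite{cp}, entropy is defined only for proper maps. The next proposition
  shows that $\phi$, and hence its restriction to any closed invariant set,
  falls under that definition. Thus the proper case of Proposition
  \ref{prop:vp} suffices for Theorem \ref{thm:main}. With the definition of
  \cite{cp:vp}, properness is not needed until Section \ref{sec:general}.

  \begin{proposition}\label{prop:proper}
    A surjective endomorphism $\phi$ of a connected Lie group $G$ is a finite
    covering, and therefore a proper map.
  \end{proposition}

  \begin{proof}
    Since $\phi'$ is invertible, $\phi$ is a covering homomorphism. So $\phi_*$
    is injective on $\pi_1(G)$, and the number of sheets is the index of its
    image. The fundamental group of a connected Lie group is abelian and
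    finitely generated (see \cite[Chapter 14]{hilgert}). The image of $\phi_*$
    has the same rank as $\pi_1(G)$, so its index is finite.
  \end{proof}

\subsection{Topological Entropy}

  Fix a norm on $\lie g$, and give linear maps of $\lie g$ the operator norm.
  The series
  \[
    \log B = \sum_{j \ge 1} \frac{(-1)^{j+1}}{j}\,(B - I)^j
  \]
  defines a continuous function on the open ball $\|B - I\| < 1$. If
  $\|D\| < \log 2$, then $e^D$ lies in this ball and $\log e^D = D$.

  \begin{lemma}\label{lem:log}
    Let $X \in \lie g$ satisfy $\|\ad X\| < \log 2$. If $\exp X$ is recurrent
    for $\phi$, then $X + \lie t$ is recurrent for the map induced by $A$ on
    $\lie g/\lie t$.
  \end{lemma}

  \begin{proof}
    Suppose that $\phi^{n_k}(\exp X) \to \exp X$ with $n_k \to \infty$, and put
    $X_k = A^{n_k}X$. Then $\exp X_k \to \exp X$, and applying $\Ad$ gives
    $e^{\ad X_k} \to e^{\ad X}$. In particular, $\|e^{\ad X_k} - I\| < 1$ for
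    large $k$. Since $A$ is an automorphism of $\lie g$, we have
    $\ad X_k = A^{n_k}(\ad X)A^{-n_k}$. Power series commute with conjugation,
    so for large $k$
    \[
      \log e^{\ad X_k}
      = A^{n_k}\bigl(\log e^{\ad X}\bigr)A^{-n_k}
      = A^{n_k}(\ad X)A^{-n_k}
      = \ad X_k.
    \]
    The continuity of $\log$ now gives $\ad X_k \to \ad X$.

    Choose a linear complement $\lie w$ of $\lie z$ in $\lie g$ and write
    \[
      X_k = X + W_k + C_k, \qquad W_k \in \lie w, \quad C_k \in \lie z.
    \]
    As $\ad W_k \to 0$ and $\ad$ is injective on $\lie w$, we get $W_k \to 0$.
    As $C_k$ is central,
    \[
      \exp C_k = \exp(X + W_k)^{-1} \exp X_k \longrightarrow 1.
    \]
    By \eqref{eq:p}, $C_k + \lie t \to 0$. Hence $X_k + \lie t \to X + \lie t$.
  \end{proof}

  \begin{theorem}\label{thm:main}
    Every surjective endomorphism $\phi$ of a connected Lie group $G$ satisfies
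    \[
      h(\phi) = h\bigl(\phi|_{T(G)}\bigr).
    \]
  \end{theorem}

  \begin{proof}
    Let $M$ be the measure center of $\phi$. By Lemma \ref{lem:center} and the
    closed subgroup theorem, $M$ is an embedded Lie subgroup whose Lie algebra
    $\lie m$ is $A$-invariant. Since $\phi(T) = T$, the Haar measure of $T$ is
    $\phi$-invariant. Thus $T \subset M$ and $\lie t \subset \lie m$.

    Take an open neighborhood $U$ of $0$ in $\lie m$ on which
    $\|\ad X\| < \log 2$, and which $\exp$ maps homeomorphically onto an open
    subset of $M$. By Lemma \ref{lem:center}, the vectors $X \in U$ with
    $\exp X$ recurrent are dense in $U$, so they span $\lie m$. By Lemma
    \ref{lem:log}, their classes in $\lie m/\lie t$ are recurrent. By Lemma
    \ref{lem:linear}, all eigenvalues of $A$ on $\lie m/\lie t$ have modulus
    one, and so $\Lambda(A|_{\lie m}) = \Lambda(A|_{\lie t})$. Applying
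    Corollary \ref{cor:bound} to $M$ and to $T$, we conclude that
    \[
      h(\phi)
      = h(\phi|_M)
      \le \Lambda(A|_{\lie m})
      = \Lambda(A|_{\lie t})
      = h(\phi|_T)
      \le h(\phi).
      \qedhere
    \]
  \end{proof}

  The theorem contains the abelian, nilpotent, reductive and compact cases of
  \cite{cp}. For reductive $G$ it requires neither linearity nor properness of
  the multiplication map $Z(G)_0 \times [G,G] \to G$. It also contains the
  semi-simple case, where the center is discrete and so $T(G)$ is trivial.

  \begin{corollary}
    Surjective endomorphisms of connected semi-simple Lie groups have zero
    entropy.
  \end{corollary}

\section{Remarks on the General Case}\label{sec:general}

  Section \ref{sec:prelim} assumed neither surjectivity nor, after Corollary
  \ref{cor:bound}, connectedness. Little more is therefore needed to reach the
  theorem of \cite{patrao:lie}.

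  Let $\phi$ be any endomorphism of a Lie group $G$ of dimension $n$, and put
  $A = \phi'$. The group $G_\phi = \phi^n(G_0)$ is the connected Lie subgroup
  with Lie algebra $A^n\lie g = A^{n+1}\lie g$, so $\phi(G_\phi) = G_\phi$.
  It is the largest connected subgroup with this property, since any other
  such subgroup $L$ satisfies $L = \phi^n(L) \subset \phi^n(G_0)$.

  \begin{theorem}[Patr\~ao]
    Every endomorphism $\phi$ of a Lie group $G$ satisfies
    \[
      h(\phi) = h\bigl(\phi|_{T(G_\phi)}\bigr).
    \]
  \end{theorem}

  \begin{proof}
    We first check that $G_\phi$ is closed. Give it its Lie group topology. The
    inclusion $\iota : G_\phi \to G_0$ and the map $\psi : G_0 \to G_\phi$
    induced by $\phi^n$ are continuous, and $\psi \circ \iota$ is proper by
    Proposition \ref{prop:proper}. For compact $K \subset G_0$, the closed set
    $\iota^{-1}(K)$ lies in the compact set $(\psi \circ \iota)^{-1}(\psi(K))$.
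    So $\iota$ is proper, and hence a closed embedding.

    An orbit starting in $G_0$ stays in $G_\phi$ from time $n$ on, so every
    recurrent point in $G_0$ belongs to $G_\phi$. Let $M$ be the measure center
    of $\phi$. Since $M \cap G_0$ is open in $M$, its recurrent points are
    dense in it, and therefore $M \cap G_0 \subset G_\phi$. Thus $\lie m$ is
    contained in the Lie algebra of $G_\phi$. The proof of Theorem
    \ref{thm:main} now applies with $T = T(G_\phi)$, taking $\ad$ in that Lie
    algebra and using Lemma \ref{lem:log} for the surjective endomorphism
    $\phi|_{G_\phi}$.
  \end{proof}

\end{document}
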